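\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\cl}[1]{\langle\Kk\rangle_{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\upper}{\operatorname{top}}
\newcommand{\under}{\operatorname{bot}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\SF}{\operatorname{SF}}

\title{The representation problem with intersection and complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
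The representation problem asks if a regular language can be built from finitely many given regular languages by a prescribed set of operations. Hashiguchi showed that it is decidable when the operations are among union, concatenation and star. This paper settles the problem for all 32 sets of operations that arise when intersection and complement are added to the list: 16 cases are decidable and 16 are not. The same method gives a single regular language whose star-free closure has undecidable membership.
\end{abstract}

\maketitle

A representation of a language is an expression that builds it from some other languages, called generators, using operations from a prescribed list. In the representation problem, we are given a regular language and finitely many regular generators, and we ask if a representation exists. Suppose that the generators are $\{aa\}$ and $\{aaa\}$. Then $(a^6)^*$ has a representation with intersection and star, namely $(aa)^*\cap(aaa)^*$. The language $(a^5)^*$ has no representation with these two operations, but it has one with concatenation and star. Single letters may appear in a representation only if they are among the generators.

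When the operations are union, concatenation and star, the problem is solved by Conway's theory of factors~\cite{Con71}. This case is known in database theory as the rewriting of regular expressions using views~\cite{CGLV02}. With fewer operations the problem becomes harder, since without the star it includes the finite power problem. In 1983, Hashiguchi~\cite{Has83} used his limitedness theorem for distance automata to prove decidability for every subset of the three operations; see~\cite{Pin98} for a survey of this circle of problems and~\cite{AK07} for the case of concatenation alone. He later showed that the least star height of a representation is computable~\cite{Has88}.

Regular languages are also closed under intersection and complement, and for these operations the known results restrict the generators. The expressive power of various sets of operations over a basis of finite languages is discussed in~\cite{KW26}. If the generators are the letters and the operations are the Boolean ones with concatenation, then the representation problem is decided by Sch\"utzenberger's theorem~\cite{Sch65}. Place and Zeitoun~\cite{PZ19,PZ23} showed that one may add to the letters any finite Boolean algebra of regular languages that is closed under quotients. For arbitrary generators, to the best of my knowledge, the problem with intersection or complement has been open, except for the sets of operations that can produce only finitely many languages.

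This paper determines the status of every set of operations. Of the 17 sets that are covered neither by Hashiguchi's theorem nor by finiteness, exactly one gives a decidable problem, namely intersection with star. For the other 16, the problem is undecidable even when the generators are fixed. Making the letters available does not rescue the case of Boolean operations with concatenation: there is a regular language $K$ such that one cannot decide if a given regular language has a star-free expression over $K$ and the letters. In particular, closure under quotients cannot be dropped from the theorem of Place and Zeitoun.

Section~\ref{sec:decidable} states the classification and proves its decidable part. Undecidability is proved in Section~\ref{sec:intersection} for intersection and in Section~\ref{sec:complement}, which contains the main construction, for complement with concatenation. Section~\ref{sec:starfree} deals with star-free closure.

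\section{The classification and its decidable cases}
\label{sec:decidable}

Let $\Kk$ be a finite set of languages over a finite alphabet $A$, and let $\Omega$ be a set of operations on languages. We write $\cl\Omega$ for the least class that contains $\Kk$ and is closed under $\Omega$. Complement with respect to $A^*$ is denoted by $\neg$, and a word is identified with its singleton language. The \emph{representation problem for $\Omega$} takes as input an alphabet, a finite set $\Kk$ of regular languages and a regular language $L$, and asks if $L\in\cl\Omega$.

\begin{exa}
For $\Kk=\{aa,aaa\}$, the class $\cl{\cap,*}$ consists of
\[
\emptyset,\quad \eps,\quad aa,\quad aaa,\quad (aa)^*,\quad (aaa)^*,\quad (a^6)^*.
\]
The class $\cl{\cdot,*}$ is infinite, since it contains $(a^n)^*$ for every $n\ge2$.
\end{exa}

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\{\cup,\cap,\neg,\cdot,*\}$. The representation problem for $\Omega$ is decidable if $\Omega$ is contained in one of the sets
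\[
\{\cup,\cdot,*\},\qquad \{\cup,\cap,\neg\},\qquad \{\neg,*\},\qquad \{\cap,*\}.
\]
Otherwise, there is a fixed finite set $\Kk$ of regular languages such that it is undecidable whether a given regular language belongs to $\cl\Omega$.
\end{thm}

If $\Omega$ is contained in none of the four sets, then it contains $\{\neg,\cdot\}$, or it contains $\{\cap,\cdot\}$ but not $\neg$, or it consists of the star and at least two Boolean operations. The first possibility is covered by Theorem~\ref{thm:complement} and the other two by Theorem~\ref{thm:intersection}.

Decidability for every subset of $\{\cup,\cdot,*\}$ is Hashiguchi's theorem~\cite{Has83}. For subsets of $\{\cup,\cap,\neg\}$ the class $\cl\Omega$ is finite. The same holds for subsets of $\{\neg,*\}$, because complement and star produce at most 14 languages from any one language~\cite{Pel84,BGS09}. In these cases the class is computed by applying the operations until nothing new appears. This leaves the following case.

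\begin{thm}\label{thm:capstar}
The representation problem for $\{\cap,*\}$ is decidable.
\end{thm}

Every language in $\cl{\cap,*}$ is contained in $K^*$ for some $K\in\Kk$. Hence $A^*$ belongs to this class if and only if $K^*=A^*$ for some $K\in\Kk$. It is therefore enough to decide membership in
\[
\Dd=\cl{\cap,*}\cup\{A^*\}.
\]
This class is still closed under intersection and star. We read an empty intersection as $A^*$. The algorithm computes the least member of $\Dd$ that contains the input language, using two lemmas.

\begin{lem}\label{lem:chain}
There is no infinite strictly increasing chain in $\Dd$.
\end{lem}
\begin{proof}
Consider finite trees whose nodes are labelled by subsets of $\Kk$. If the root of $t$ has label $V$ and immediate subtrees $t_1,\ldots,t_n$, define
\[
\sem t=\bigcap_{K\in V}K\ \cap\ \sem{t_1}^*\cap\cdots\cap\sem{t_n}^*.
\]
Every language in $\Dd$ has this form: intersection corresponds to merging two roots, and star corresponds to adding a new root with empty label.

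Define $s\le t$ inductively to hold if either $s\le t'$ for some immediate subtree $t'$ of $t$, or the roots have the same label and for every immediate subtree $s'$ of $s$ there is an immediate subtree $t'$ of $t$ with $s'\le t'$. We show by induction that $s\le t$ implies $\sem t\subseteq\sem s^*$. Under the first rule, $\sem t\subseteq\sem{t'}^*\subseteq\sem s^*$. Under the second rule, $\sem{t'}^*\subseteq\sem{s'}^*$ holds for the matched subtrees, which gives the stronger inclusion $\sem t\subseteq\sem s$.

Take an infinite sequence of trees $t_1,t_2,\ldots$, and add to the label of each root a mark that is used nowhere else and is ignored by $\sem{\cdot}$. There are finitely many labels, so Kruskal's tree theorem~\cite{Kru60} gives $i<j$ with $t_i\le t_j$. Because of the marks, this must hold by the second rule. Hence $\sem{t_j}\subseteq\sem{t_i}$.
\end{proof}

\begin{lem}\label{lem:least}
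For every finite set of words $F$ there is a least language $\overline F\in\Dd$ that contains $F$, and it can be computed.
\end{lem}
\begin{proof}
Define the weight of $F$ to be $\sum_{w\in F}3^{|w|}$. There are finitely many sets of each weight. By induction on weight, define
\[
\overline F=\bigcap\{K\in\Kk: F\subseteq K\}\ \cap\ \bigcap\{(\overline G)^*: F\subseteq G^*\text{ and $G$ has smaller weight than $F$}\}.
\]
This is a computable member of $\Dd$, and it contains $F$. We prove that $F\subseteq Z$ implies $\overline F\subseteq Z$, for all $F$ at once, by induction on an expression for $Z\in\Dd$. The cases of $A^*$, generators and intersections are clear.

Let $Z=Y^*$. If $F\subseteq Y$, then $\overline F\subseteq Y\subseteq Z$. Otherwise, factorise each word of $F$ into nonempty words from $Y$, and let $G$ be the set of factors that were used. A word weighs at least as much as all its factors together, and strictly more unless it has exactly one factor. A word outside $Y$ does not have exactly one factor, so $G$ has smaller weight than $F$. Since $\overline G\subseteq Y$ by the induction assumption, we get $\overline F\subseteq(\overline G)^*\subseteq Z$.
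\end{proof}

To prove Theorem~\ref{thm:capstar}, let $L$ be the input language and let $F_n$ be the set of its words of length at most $n$. The languages $\overline{F_n}$ form an increasing chain, which stabilises by Lemma~\ref{lem:chain}. Therefore $L\subseteq\overline{F_n}$ holds for some $n$, and such an $n$ is found by trying all numbers in turn. Every member of $\Dd$ that contains $L$ also contains $\overline{F_n}$, so $L\in\Dd$ if and only if $L=\overline{F_n}$.

\section{Intersection gives undecidability}
\label{sec:intersection}

This section covers the undecidable cases in which complement and concatenation are not available together.

\begin{thm}\label{thm:intersection}
There is a finite set $\Kk$ of regular languages such that membership of regular languages in $\cl\Omega$ is undecidable whenever $\{\cap,\cdot\}\subseteq\Omega\subseteq\{\cup,\cap,\cdot,*\}$, and whenever $\Omega$ consists of the star and at least two Boolean operations.
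\end{thm}

\subsection*{The machine}
For the remainder of the paper, fix a deterministic Turing machine with a one-way infinite tape and an undecidable halting problem. Its configurations are written in the usual way as nonempty words over an alphabet $\Sigma$. They form a regular language. A configuration $c$ has at most one successor, whose length is $|c|$ or $|c|+1$. A finite automaton that reads two configurations in parallel, aligned at their left ends, can check if the second is the successor of the first.

The input of each of our reductions is a configuration $c_0$, and $c_0,c_1,\ldots$ denotes the computation that starts in it. We say that $c_0$ \emph{halts} if this computation is finite.

\begin{prop}\label{prop:intersection}
There is a finite set $\Kk$ of regular languages, and an algorithm that maps a configuration $c_0$ to a regular language $L$, for which these conditions are equivalent:
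\begin{enumerate}
\item[(a)] $c_0$ halts;
\item[(b)] $L\in\cl{\cap,\cdot}$;
\item[(c)] $L\in\cl{\cup,\cap,*}$;
\item[(d)] $L\in\cl{\cup,\cap,\neg,*}$;
\item[(e)] $L\in\cl{\cup,\cap,\setminus,\cdot,*}$, where $\setminus$ is set difference.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:intersection} follows from the proposition and De Morgan's laws. The construction compares two shifted copies of a computation. This is a classical device, which was used to prove undecidability of regular separation for context-free languages in~\cite{SW76}. Here the two copies are interleaved in one word, and the generators are chosen so that an expression can read either copy but cannot see how they are interleaved.

\subsection*{Words with two tracks}
Let $\Theta$ be $\Sigma$ extended by three new letters $\#$, $\circ$ and $\diamond$. Let $\theta$ be the homomorphism that inserts $\circ$ after every letter. For configurations $d_1,\ldots,d_n$ with $n\ge1$, define
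\[
\code(d_1,\ldots,d_n)=\theta(d_1\#\cdots d_n\#)\,{\diamond}.
\]
Every code is \emph{repeat-free}, which means that adjacent letters are different.

For $i\in\{1,2\}$, let $\Theta_i=\{x_i:x\in\Theta\}$ be a copy of $\Theta$, let $o_i$ be a new letter, and let $A_i=\Theta_i\cup\{o_i\}$. The alphabet is $A=A_1\cup A_2\cup\{\lend,\rend\}$. A word is \emph{well formed} if it belongs to
\[
\lend\,(o_1\Theta_1\cup o_2\Theta_2)^*\,\rend.
\]
\emph{Track $i$} of a word over $A$ is the word over $\Theta$ that is spelled by its letters from $\Theta_i$.

\begin{exa}
The word $\lend\,o_1x_1\,o_2y_2\,o_1z_1\,\rend$ is well formed. Track 1 is $xz$ and track 2 is $y$.
\end{exa}

Consider two relations on codes. The first is equality. The second consists of the pairs
\[
\big(\code(d_1,\ldots,d_n),\ \code(e_1,\ldots,e_m)\big)
\]
where $m>n$ and $e_{k+1}$ is the successor of $d_k$ for all $k\le n$. Each relation is recognised by a finite automaton with two tapes and independent one-way heads. As in Nivat's theorem~\cite{Niv68}, list the letters in the order in which an accepting run reads them. This gives regular sets $P$ and $N$ of well formed words, whose pairs of tracks are exactly the pairs in the first and in the second relation, respectively. The sets $P$ and $N$ are disjoint. Define $U=P\cup N$ and
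\[
L=\eps\cup\{w\in P:\text{both tracks of $w$ begin with }\theta(c_0\#)\}.
\]
The set $\Kk$ consists of $\eps\cup U$ and of the following languages, for $x\in\Theta$ and $i\in\{1,2\}$:
\begin{align*}
S_{\lend,i}&=\eps\cup\lend\,A_{3-i}^*\,o_i,\\
S_{x,i}&=\eps\cup x_i\,A_{3-i}^*\,(o_i\cup\rend),\\
T_{x,i}&=\eps\cup x_i\,(A_1\cup A_2)^*\,\rend.
\end{align*}
The languages $S$ move to the next letter of a track, and the languages $T$ test the current letter. Note that $\Kk$ does not depend on $c_0$.

The implications (b) $\Rightarrow$ (e) and (c) $\Rightarrow$ (d) are trivial. We show that (a) implies both (b) and (c), that (d) implies (e), and that (e) implies (a).

\subsection*{From (a) to (b) and (c)}
Call two words \emph{comparable} if one is a prefix of the other.

\begin{lem}\label{lem:tests}
For every nonempty repeat-free word $y\in\Theta^*$, the language
\[
W_y=\eps\cup\{w\in U:\text{both tracks of $w$ are comparable with $y$}\}
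\]
belongs to $\cl{\cap,\cdot}$ and to $\cl{\cup,\cap,*}$.
\end{lem}
\begin{proof}
Let $S\triangleright X$ stand for $SX$ in the first case and for $(S\cup X)^*$ in the second. For nonempty repeat-free words, define by induction on length
\[
X_{x,i}=T_{x,i},\qquad X_{xz,i}=T_{x,i}\cap(S_{x,i}\triangleright X_{z,i}),
\]
where $x$ is a letter and $z$ is nonempty. All these languages contain $\eps$. Every nonempty word in $X_{z,i}$ begins with the copy in $\Theta_i$ of the first letter of $z$, and ends with $\rend$.

Let $v$ be a suffix of a word from $U$ such that $v$ begins with a letter of $\Theta_i$. We show that $v\in X_{y,i}$ if and only if track $i$ of $v$ is comparable with $y$. This is clear if $y$ is a letter. Let $y=xz$. If $v$ does not begin with $x_i$, then both conditions fail. Otherwise $v=sv'$ for a unique nonempty $s\in S_{x,i}$, which extends up to the next $o_i$, or to the end of $v$ if there is none. We have
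\[
v\in S_{x,i}\triangleright X_{z,i}\quad\text{if and only if}\quad v'\in X_{z,i}.
\]
Indeed, $z$ does not begin with $x$, so the first nonempty factor of $v$ must be $s$. For concatenation this is enough. For the star, observe that tracks are repeat-free, so $v'$ does not begin with $x_i$. If $v'$ is nonempty, its first factor must therefore come from $X_{z,i}$, and this factor is all of $v'$ because it ends with $\rend$. Now either $v'$ is empty, and then track $i$ of $v$ is $x$ and both conditions hold, or the induction assumption applies to $v'$.

The same argument with $\lend$ in place of $x_i$ gives
\[
W_y=(\eps\cup U)\cap(S_{\lend,1}\triangleright X_{y,1})\cap(S_{\lend,2}\triangleright X_{y,2}).\qedhere
\]
\end{proof}

Suppose that the computation is $c_0,\ldots,c_\tau$, and let $\ell$ be the length of $\theta(c_0\#\cdots c_\tau\#)$.

\begin{claim}\label{claim:mismatch}
If both tracks of a word from $N$ begin with $\theta(c_0\#)$, then they have different letters in one of the first $\ell$ positions.
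\end{claim}
\begin{proof}
Let the tracks be $\code(d_1,\ldots,d_n)$ and $\code(e_1,\ldots,e_m)$, so that $d_1=e_1=c_0$. Take the greatest $k\le n$ with $d_1=e_1,\ldots,d_k=e_k$. By the definition of $N$, the sequence $e_1,\ldots,e_{k+1}$ is $c_0,\ldots,c_k$. Thus $k\le\tau$, and track 2 begins with the word $z=\theta(c_0\#\cdots c_k\#)$, which has length at most $\ell$. Track 1 does not begin with $z$, by the choice of $k$, and it is not a prefix of $z$, because it contains $\diamond$.
\end{proof}

Let $y_1,\ldots,y_r$ be all repeat-free words of length $\ell$ that begin with $\theta(c_0\#)$. Then
\[
L=W_{y_1}\cup\cdots\cup W_{y_r}=(\eps\cup U)\cap(W_{y_1}\cdots W_{y_r}).
\]
For the first equality, the common track of a nonempty word in $L$ can be shortened or extended to some $y_j$. Conversely, take a nonempty word in $W_{y_j}$. Its tracks are comparable with $y_j$ and contain $\diamond$, so they begin with $\theta(c_0\#)$. By Claim~\ref{claim:mismatch} the word is not in $N$, and hence it is in $L$. The second equality holds because every word in $U$ has exactly one letter $\lend$. Together with Lemma~\ref{lem:tests}, the two equalities give (c) and (b).

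\subsection*{From (d) to (e)}
Write $\Dd$ for the class in (e). No generator contains a one-letter word, and therefore no language in $\Dd$ does. Consider the languages $Z$ such that $Z$ or $\neg Z$ is in $\Dd$. They are closed under Boolean operations. They are also closed under star, because $\neg Z\in\Dd$ implies $A\subseteq Z$, and then $Z^*=\neg\emptyset$. So (d) implies that $L$ or $\neg L$ is in $\Dd$. The second option is impossible, since $\neg L$ contains all letters.

\subsection*{From (e) to (a)}
An \emph{$i$-factor} is a factor of a well formed word that begins with $\lend$ or a letter of $\Theta_i$, and ends with $o_i$ or $\rend$. It is \emph{proper} if it is not itself well formed. Its \emph{reduct} is obtained by erasing the letters of $A_{3-i}$. No word is both a proper $1$-factor and a proper $2$-factor. A \emph{track condition} is a condition of the form ``track $i$ belongs to $R$'', for a regular language $R$.

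\begin{lem}\label{lem:tracks}
Every $Z\in\Dd$ has the following properties.
\begin{enumerate}
\item Every nonempty factor of a well formed word that belongs to $Z$ is a $1$-factor or a $2$-factor.
\item Membership of a proper $i$-factor in $Z$ depends only on its reduct.
\item For well formed words, membership in $Z$ is a Boolean combination of membership in $U$ and of track conditions.
\end{enumerate}
\end{lem}
\begin{proof}
The generators have these properties by inspection; the only generator that contains a well formed word is $\eps\cup U$. Union, intersection and difference preserve the properties.

Consider $ZZ'$ or $Z^*$, where $Z$ and $Z'$ have the properties. A factorisation with a single nonempty piece contributes only $Z$ or $Z'$, so it remains to consider a factor $v$ of a well formed word that is split into at least two nonempty pieces, taken from $Z$ or $Z'$. By (1), each piece is a $1$-factor or a $2$-factor. Every piece except the last ends with some $o_i$, and then the next piece begins with a letter of $\Theta_i$. Consequently there is a single $i$ such that all pieces are proper $i$-factors, and $v$ is an $i$-factor. This proves (1).

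A splitting of $v$ into $i$-factors is the same thing as a choice of some non-final occurrences of $o_i$. Thus two $i$-factors with the same reduct have corresponding splittings, in which corresponding pieces have the same reducts. This proves (2).

For fixed $i$, consider the well formed words that have a splitting of the required kind into proper $i$-factors. This set is regular, and by the previous paragraph membership in it depends only on track $i$. The possible values of track $i$ form a regular language, as the image of a regular set under a homomorphism. The set is therefore described by a track condition, which proves (3).
\end{proof}

Suppose that $L\in\Dd$ and that $c_0$ does not halt. Let $s_n=\code(c_0,\ldots,c_n)$. The Boolean combination for $L$ in Lemma~\ref{lem:tracks} mentions finitely many languages $R$, so there are $n<m$ such that none of them distinguishes $s_n$ from $s_m$. Take a word in $P$ with tracks $(s_n,s_n)$ and a word in $N$ with tracks $(s_n,s_m)$. Both words are in $U$, and they satisfy the same track conditions from the combination. But only the first one is in $L$. This contradiction proves Proposition~\ref{prop:intersection}.

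\section{Complement and concatenation give undecidability}
\label{sec:complement}

The previous construction breaks down when complement and concatenation are both available. An expression can then use $A^*$ to jump from one track to the other, and so it can compare their positions. A different way of hiding information is needed.

\begin{thm}\label{thm:complement}
There is a finite set $\Kk$ of regular languages such that membership of regular languages in $\cl\Omega$ is undecidable whenever $\{\neg,\cdot\}\subseteq\Omega\subseteq\{\cup,\cap,\neg,\cdot,*\}$.
\end{thm}

We will use words with a top row and a bottom row. The generators will reveal the top row in prefixes of the word and the bottom row in suffixes. When an expression cuts the word, it therefore sees the top row to the left of the cut and the bottom row to the right of it. We first prove an undecidability result about such cuts, and then connect it with expressions.

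\subsection*{Words with two rows}
Let $\Delta$ be $\Sigma$ extended by two new letters $\#$ and $\Box$, and let $B=\Delta\times\Delta$. A word $u\in B^*$ has two rows $\upper(u),\under(u)\in\Delta^*$. For $s,t\in\Delta^*$ of equal length, $\langle s,t\rangle$ denotes the word with top row $s$ and bottom row $t$. A \emph{top language} is a language $\upper^{-1}(R)$ with $R$ regular, and \emph{bottom languages} are defined in the same way.

A \emph{cut} of $u$ is a factorisation $u=u_1u_2$. For $x,y\in\Delta^+$, the cut \emph{matches $(x,y)$} if $\upper(u_1)$ ends with $x$ and $\under(u_2)$ begins with $y$. Let $[x\mid y]$ be the set of words that have such a cut. For a configuration $c$, a cut \emph{shows $c$ below} if it matches $(\#,\,c\#)$, and it \emph{shows $c$ above} if it matches $(\#c\#,\,\#)$.

\begin{exa}\label{ex:block}
Suppose that $x_1x_2x_3$ and $y_1y_2$ are configurations. Two cuts of the following word are marked.
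\[
\begin{array}{c|cccc|cc}
\#&x_1&x_2&x_3&\#&\Box&\Box\\
\Box&y_1&y_2&\#&\#&\#&\#
\end{array}
\]
The first cut shows $y_1y_2$ below, and the second shows $x_1x_2x_3$ above. The two configurations begin in the same position, so a finite automaton can compare them. No single cut shows both.
\end{exa}

We now give new meanings to $P$, $N$, $U$ and $L$.
\begin{itemize}
\item A word is in $P$ if, whenever a cut shows a configuration $c$ below, $c$ has a successor $d$ and the cut $|d|+1$ letters further to the right shows $d$ above.
\item A word is in $N$ if, whenever a cut shows a configuration $c$ above, $c$ has a successor $d$ and the cut $|c|+1$ letters further to the left shows $d$ below.
\end{itemize}
In both conditions $c$ and $d$ begin in the same position, so $P$ and $N$ are regular. The language $P$ will be responsible for the even steps of the computation and $N$ for the odd steps, a division that goes back to~\cite{Har67}. Define
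\[
U=P\cup N,\qquad L=P\cap[\#\mid c_0\#].
\]

\begin{prop}\label{prop:cuts}
For every configuration $c_0$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $c_0$ halts;
\item[(b)] $L$ is a Boolean combination of $U$ and of languages $[x\mid y]$;
\item[(c)] $L$ is a Boolean combination of $U$ and of languages $XY$, where $X$ is a top language and $Y$ is a bottom language.
\end{enumerate}
\end{prop}

Condition (b) is a special case of (c). To see that (a) implies (b), let the computation be $c_0,\ldots,c_\tau$. Let $O_i$ be $[\#\mid c_i\#]$ for even $i\le\tau$ and $[\#c_i\#\mid\#]$ for odd $i\le\tau$, and let $O_{\tau+1}=\emptyset$. For $i\le\tau$, the definitions give $P\cap O_i\subseteq O_{i+1}$ if $i$ is even and $N\cap O_i\subseteq O_{i+1}$ if $i$ is odd. It follows that
\[
L=U\cap O_0\cap\bigcap_{\text{even }i\le\tau}\big((B^*\setminus O_i)\cup O_{i+1}\big).
\]
Indeed, $L$ is contained in the right side. If a word from the right side were in $N$, then by induction it would belong to all of $O_0,\ldots,O_{\tau+1}$, which is impossible. So it is in $P$, and hence in $L$.

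\subsection*{From (c) to (a)}
Assume (c). Choose a homomorphism $h:\Delta^*\to M$ into a finite monoid that recognises all languages $R$ underlying the top and bottom languages in the Boolean combination. The \emph{type} of a cut $u=u_1u_2$ is the pair
\[
\big(h(\upper(u_1)),\ h(\under(u_2))\big),
\]
and the \emph{profile} of a word is the set of types of its cuts. If two words from $U$ have the same profile, then both or neither belong to $L$.

Call a cut $u=u_1u_2$ \emph{active} if $\upper(u_1)$ ends with $\#$ and $\under(u_2)$ begins with a letter other than $\Box$. This depends only on the two letters next to the cut. Every cut that shows a configuration is active. The next lemma says that a word can be padded so that its inactive cuts carry no information.

\begin{lem}\label{lem:hiding}
There are $m\ge1$, $e\in M$ and $\Pi\subseteq M\times M$ with the following property. For all $u_1,\ldots,u_r\in B^*$ of lengths divisible by $m$, there is a word $w$ that contains $u_1,\ldots,u_r$ as non-overlapping factors, such that
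\begin{enumerate}
\item the active cuts of $w$ are exactly the active cuts of these factors; and
\item the profile of $w$ is
\[
\Pi\cup\{(ex,ye):(x,y)\text{ is the type of an active cut of some }u_i\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $m\ge1$ so that $h(\Box^m)$ is idempotent. Let $S$ be the image under $h$ of the words in $\Box^m\Delta^*\Box^m$ whose length is divisible by $m$. This is a finite semigroup with identity $h(\Box^m)$. Let $e$ be an idempotent in its minimal ideal. By a standard fact about finite semigroups, $eSe$ is a group with identity $e$.

For $f,g\in S$, choose words $s,t$ of the above form with $h(s)=f$ and $h(t)=g$, and let
\[
I(f,g)=\langle\,\Box^{|t|}s,\ t\,\Box^{|s|}\,\rangle.
\]
The rows of this word have images $f$ and $g$. The word has no active cuts. It begins and ends with $\langle\Box,\Box\rangle$, so concatenating it with another word creates no active cut at the boundary.

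Call a word \emph{balanced} if its length is divisible by $m$, it begins and ends with $\langle\Box,\Box\rangle$, and both rows have image $e$. If a cut has type $(x,y)$, call $(ex,ye)$ its \emph{outer type}. A concatenation of balanced words is balanced, and the cuts of each of them keep their outer types in the concatenation.

Any word $u$ of length divisible by $m$ can be extended to a balanced one. The elements $f=e\,h(\upper(u))\,e$ and $g=e\,h(\under(u))\,e$ belong to the group $eSe$, so we can define
\[
\widehat u=I(e,g^{-1})\ u\ I(f^{-1},e).
\]
The rows of $\widehat u$ have images $ff^{-1}=e$ and $g^{-1}g=e$, and thus $\widehat u$ is balanced. It has the same active cuts as $u$. The cuts of $u$ keep their outer types in $\widehat u$, because the top row added on the left and the bottom row added on the right both have image $e$.

Let $\Pi_0$ be the set of outer types that occur in balanced words without active cuts. By concatenating one such word for each element of $\Pi_0$, we get a single balanced word $W$ without active cuts whose set of outer types is exactly $\Pi_0$.

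\begin{claim}\label{claim:inactive}
In a word of length divisible by $m$, every inactive cut has its outer type in $\Pi_0$.
\end{claim}
\begin{proof}
Let the cut be $v_1v_2$. Erase everything that it does not see, by taking
\[
v=\langle\,\upper(v_1)\,\Box^{|v_2|},\ \Box^{|v_1|}\under(v_2)\,\rangle.
\]
The cut of $v$ after $|v_1|$ letters has the same type as the original one, and it is still inactive. Earlier cuts are followed by $\Box$ in the bottom row, and later cuts are preceded by $\Box$ in the top row. Hence $\widehat v$ is a balanced word without active cuts, and it has a cut of the required outer type.
\end{proof}

Now define
\[
w=I(e,e)\ W\ \widehat{u_1}\cdots\widehat{u_r}\ I(e,e).
\]
Condition (1) holds. A cut of $W$ or of some $\widehat{u_i}$, when viewed as a cut of $w$, has its outer type as its type. The word $W$ contributes all of $\Pi_0$. By Claim~\ref{claim:inactive}, the inactive cuts of the words $\widehat{u_i}$ contribute nothing more, while their active cuts contribute the second set in (2). Finally, the types of the cuts inside the two outermost copies of $I(e,e)$ do not depend on $u_1,\ldots,u_r$, since the rest of $w$ is balanced. Condition (2) holds if $\Pi$ is $\Pi_0$ together with these types.
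\end{proof}

Suppose that $c_0$ does not halt. Let $n=|M|^2$, and let $\ell$ be a multiple of $m$ with $\ell\ge|c_i|+3$ for all $i\le n$. For $c,d\in\{c_0,\ldots,c_n\}$ with $|d|\le|c|+1$, define the word
\[
\beta(c,d)=\langle\,\#c\#\,\Box^{\ell-|c|-2},\ \Box\,d\,\#^{\ell-|d|-1}\,\rangle
\]
of length $\ell$, as in Example~\ref{ex:block}. It has exactly two active cuts. The one after the first letter shows $d$ below, and the one after $|c|+2$ letters shows $c$ above. They show nothing else, even when $\beta(c,d)$ is part of a longer word. Their types are
\[
\big(h(\#),\ h(d\,\#^{\ell-|d|-1})\big)\qquad\text{and}\qquad\big(h(\#c\#),\ h(\#^{\ell-|c|-2})\big).
\]
The first type depends only on $d$, and the second only on $c$. For $i\le n$, define
\[
u_i=\begin{cases}
\langle\,\#\,\Box^{\ell-1},\ \Box\,c_0\,\#^{\ell-|c_0|-1}\,\rangle&\text{if $i=0$},\\
\beta(c_i,c_{i-1})&\text{if $i$ is odd},\\
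\beta(c_{i-1},c_i)&\text{if $i>0$ is even},
\end{cases}
\]
and
\[
\pi_i=\begin{cases}
\big(e\,h(\#),\ h(c_i\,\#^{\ell-|c_i|-1})\,e\big)&\text{if $i$ is even},\\
\big(e\,h(\#c_i\#),\ h(\#^{\ell-|c_i|-2})\,e\big)&\text{if $i$ is odd}.
\end{cases}
\]
The word $u_0$ has one active cut, which shows $c_0$ below and contributes $\pi_0$ in Lemma~\ref{lem:hiding}. For $i>0$, the two active cuts of $u_i$ contribute $\pi_{i-1}$ and $\pi_i$.

For $k\le n$, let $w_k$ be the result of applying Lemma~\ref{lem:hiding} to the words $u_i$ such that $i\le k$ and $i$ has the same parity as $k$. The profile of $w_k$ is
\[
\Pi\cup\{\pi_0,\ldots,\pi_k\}.
\]
By item (1) of the lemma, the only cuts of $w_k$ that show configurations are the ones described above. If $k$ is odd, then each configuration shown below has its successor shown above in the same factor $u_i$, and $u_1$ shows $c_0$ below. Thus $w_k\in L$. If $k$ is even, then each configuration shown above has its successor shown below in the same factor, so $w_k\in N$. In this case $w_k\notin P$, because the cut in $u_0$ that shows $c_0$ is followed by $\Box$ in the top row.

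Two of the $n+1$ pairs $\pi_0,\ldots,\pi_n$ are equal, so $\pi_{k+1}\in\{\pi_0,\ldots,\pi_k\}$ for some $k<n$. The words $w_k$ and $w_{k+1}$ are then both in $U$ and have the same profile, but exactly one of them is in $L$. This contradiction proves Proposition~\ref{prop:cuts}.

\subsection*{From expressions to cuts}
We next show that nesting the operations gives nothing beyond a Boolean combination of single cuts. The lemma is stated for general classes of languages, because it is used again in Section~\ref{sec:starfree}.

Let $B$ and $E$ be any disjoint alphabets, and let $U\subseteq B^*$. Let $\Ll$ and $\Rr$ be classes of languages over $B$, each of which contains $\{\eps\}$ and is closed under Boolean operations and concatenation. Let $\Ww$ be the class of Boolean combinations of $U$ and of languages $XY$ with $X\in\Ll$ and $Y\in\Rr$. It contains both $\Ll$ and $\Rr$. The \emph{sections} of a language $Z\subseteq(B\cup E)^*$ are the languages
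\[
Z_{x,y}=\{u\in B^*:xuy\in Z\}\qquad\text{for }x,y\in E^*.
\]
Call $Z$ \emph{tame} if $Z_{x,\eps}\in\Ll$, $Z_{\eps,y}\in\Rr$ and $Z_{x,y}\in\Ww$ for all $x,y\in E^*$.

\begin{lem}\label{lem:tame}
Tame languages are closed under Boolean operations and concatenation. If $\Ll$ and $\Rr$ are closed under star, then so are the tame languages.
\end{lem}
\begin{proof}
Taking a section commutes with Boolean operations. For concatenation, distinguish whether $xuy$ is cut in $u$, in $x$ or in $y$:
\[
(ZZ')_{x,y}=Z_{x,\eps}\,Z'_{\eps,y}\ \cup\bigcup_{\substack{x=x_1x_2\\x_1\in Z}}Z'_{x_2,y}\ \cup\bigcup_{\substack{y=y_1y_2\\y_2\in Z'}}Z_{x,y_1}.
\]
For the star we may assume that $\eps\in Z$, since $\{\eps\}$ is tame. In a factorisation of $xuy$, remove the factors that lie entirely in $x$ or entirely in $y$. What remains is either a single word of $Z$, or several words whose boundaries lie inside $u$. Therefore
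\[
(Z^*)_{x,y}=\bigcup_{\substack{x=x_1x_2,\ y=y_1y_2\\x_1,y_2\in Z^*}}\Big(Z_{x_2,y_1}\ \cup\ Z_{x_2,\eps}\,(Z_{\eps,\eps})^*\,Z_{\eps,y_1}\Big).
\]
All these unions are finite. The section of a tame language at $(\eps,\eps)$ is in both $\Ll$ and $\Rr$. It follows that every term in the two formulas is in $\Ww$, is in $\Ll$ when $y=\eps$, and is in $\Rr$ when $x=\eps$.
\end{proof}

We return to $B=\Delta\times\Delta$ and $U=P\cup N$, and define the generators for Theorem~\ref{thm:complement}. Let $E=\{\lend,\rend,p_1,p_2,p_3\}$ and $A=B\cup E$. The letters $p_i$ serve only to simulate Boolean operations by complement and concatenation. Let
\[
D_0=\lend B^*\rend,\qquad D_1=p_1p_1D_0\,p_1,\qquad D_2=p_2p_2D_1\,p_2.
\]
The set $\Kk$ consists of:
\begin{itemize}
\item the languages $A$, $\{p_1\}$, $\{p_2\}$, $\{p_3\}$ and $\lend U\rend$;
\item for $\delta\in\Delta$, the languages $F_\delta$, $G_\delta$, $\eps\cup F_\delta$ and $\eps\cup G_\delta$, where
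\begin{align*}
F_\delta&=\{\lend u: u\in B^*\text{ and $\upper(u)$ does not end with }\delta\},\\
G_\delta&=\{u\rend: u\in B^*\text{ and $\under(u)$ does not begin with }\delta\};
\end{align*}
\item for $i\in\{1,2,3\}$, the language $J_i$ that consists of $\eps$ and of all words that are not a prefix of any word in $p_iD_{i-1}p_i$.
\end{itemize}
The reduction maps $c_0$ to the language
\[
L'=p_3\,p_2p_2\,p_1p_1\,\lend\,L\,\rend\,p_1\,p_2\,p_3.
\]

Let $\Ll$ be the top languages and $\Rr$ the bottom languages. These classes contain $\{\eps\}$ and are closed under all five operations, since the operations commute with inverse images under letter-to-letter homomorphisms. Every generator is tame. For $A$, $\{p_i\}$ and $J_i$, the sections are regular and membership in them depends only on length, so they are in both classes. For the other generators, the only sections that are not contained in $\{\eps\}$ are $U$ at $(\lend,\rend)$, a top language at $(\lend,\eps)$, and a bottom language at $(\eps,\rend)$.

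Consequently, if $L'\in\cl{\cup,\cap,\neg,\cdot,*}$, then $L'$ is tame by Lemma~\ref{lem:tame}. Since $L$ is a section of $L'$, condition (c) of Proposition~\ref{prop:cuts} holds, and so $c_0$ halts.

\subsection*{From cuts to expressions}
The following converse finishes the proof of Theorem~\ref{thm:complement}.

\begin{lem}\label{lem:converse}
If $c_0$ halts, then $L'\in\cl{\neg,\cdot}$.
\end{lem}
\begin{proof}
We use the following identities, which hold for every $Y\subseteq A^*$:
\begin{gather}
\eps\cup AY=\neg(A\cdot\neg Y),\qquad \eps\cup YA=\neg((\neg Y)\cdot A),\label{eq:eps}\\
p_i(Y\cap D_{i-1})p_i=\neg\big(J_i\cdot\neg(p_iYp_i)\big).\label{eq:clean}
\end{gather}
Those in~\eqref{eq:eps} are immediate. For~\eqref{eq:clean}, note that $J_i\setminus\{\eps\}$ is closed under appending letters, and that $\neg(p_iYp_i)$ contains $\eps$. Hence
\[
J_i\cdot\neg(p_iYp_i)=\neg(p_iYp_i)\cup(J_i\setminus\{\eps\}).
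\]
The complement of this set consists of the words of $p_iYp_i$ that are prefixes of words in $p_iD_{i-1}p_i$. The letter $p_i$ does not occur in $D_{i-1}$, so such a prefix is the whole word. This proves~\eqref{eq:clean}.

Call a language \emph{$i$-definable} if it equals $Y\cap D_i$ for some $Y\in\cl{\neg,\cdot}$. The $i$-definable languages are closed under complement relative to $D_i$.

\begin{claim}\label{claim:atoms}
For $x,y\in\Delta^+$, the language $\lend[x\mid y]\rend$ is $0$-definable.
\end{claim}
\begin{proof}
Let $y=\delta_0\cdots\delta_k$, and define
\[
Y=\neg\big((\eps\cup G_{\delta_0})(\eps\cup AG_{\delta_1})\cdots(\eps\cup A^kG_{\delta_k})\big).
\]
This language is in $\cl{\neg,\cdot}$ by~\eqref{eq:eps}, and it does not contain $\eps$. Let $u\in B^*$. The word $u\rend$ has only one letter $\rend$, so it belongs to the product if and only if it belongs to some $A^jG_{\delta_j}$. Therefore $u\rend\in Y$ if and only if $\under(u)$ begins with $y$. Symmetrically, there is $X\in\cl{\neg,\cdot}$ without $\eps$ such that $\lend u\in X$ if and only if $\upper(u)$ ends with $x$. Then $XY\cap D_0=\lend[x\mid y]\rend$.
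\end{proof}

\begin{claim}\label{claim:union}
Let $i\in\{1,2\}$ and $r\ge1$. If $Z_1,\ldots,Z_r$ are $(i-1)$-definable, then $p_ip_i(Z_1\cup\cdots\cup Z_r)p_i$ is $i$-definable.
\end{claim}
\begin{proof}
By~\eqref{eq:clean} and~\eqref{eq:eps}, the class $\cl{\neg,\cdot}$ contains
\[
(\eps\cup A\,p_iZ_1p_i)\cdots(\eps\cup A\,p_iZ_rp_i).
\]
A word of $D_i$ has exactly three letters $p_i$, so it can use only one nonempty factor in this product. The intersection of the product with $D_i$ is thus the required language.
\end{proof}

By Proposition~\ref{prop:cuts}, we can write $L=C_1\cap\cdots\cap C_r$ with $r\ge1$, where each $C_j$ is a union of one or more languages of the form $U$ or $[x\mid y]$, or their complements in $B^*$. Each of these languages becomes $0$-definable after adding the endmarkers $\lend$ and $\rend$, by Claim~\ref{claim:atoms} and because $\lend U\rend$ is a generator. By Claim~\ref{claim:union}, the languages $p_1p_1\lend C_j\rend p_1$ are $1$-definable. Apply Claim~\ref{claim:union} to their complements in $D_1$, and complement the result in $D_2$. This shows that $p_2p_2\,p_1p_1\lend L\rend p_1\,p_2$ is $2$-definable. Identity~\eqref{eq:clean} for $i=3$ now yields $L'$.
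\end{proof}

The language $L'$ has either a representation without any star, or no representation at all. So, in contrast with~\cite{Has88}, for no fixed $k\ge0$ can one decide if a regular language has a representation of star height at most $k$, once complement is added to union, concatenation and star.

\section{Star-free closure is undecidable}
\label{sec:starfree}

The \emph{star-free closure} of a language $K$, denoted by $\SF(K)$, is the least class that contains $K$ and all finite languages, and is closed under Boolean operations and concatenation. Theorem~\ref{thm:complement} does not apply to it, because single letters would reveal both rows of a word. We deal with this by encoding the rows in remainders of exponents, which star-free expressions cannot compute.

\begin{thm}\label{thm:starfree}
There is a regular language $K$ over a five-letter alphabet such that it is undecidable whether a given regular language belongs to $\SF(K)$.
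\end{thm}

We keep $\Delta$, $B$, $U$ and $L$ from Proposition~\ref{prop:cuts}, and identify $\Delta$ with $\{0,\ldots,r-1\}$. The alphabet is $\{a,b,\$,\lend,\rend\}$. A \emph{cell} is a word in $H=\$\,b^*a^*$. It encodes the letter of $B$ whose top component is the number of $a$'s modulo $r$, and whose bottom component is the number of $b$'s modulo $r$. The bottom component is written first, so that a cut inside a cell cannot have $a$'s on its left and $b$'s on its right. Decoding cell by cell gives a function $\dec:H^*\to B^*$. Define
\[
K=K_{\mathrm{top}}\ \cup\ K_{\mathrm{bot}}\ \cup\ \lend\dec^{-1}(U)\rend,
\]
where
\[
K_{\mathrm{top}}=\lend\,H^*\,\$\,b^*(a^r)^*,\qquad K_{\mathrm{bot}}=(b^r)^*a^*\,H^*\,\rend.
\]
We prove that $\lend\dec^{-1}(L)\rend$ belongs to $\SF(K)$ if and only if $c_0$ halts.

\subsection*{From halting to an expression}
The languages $H$ and $H^*$ are star-free. For $H^*$, this is because it consists of $\eps$ and of the words over $\{a,b,\$\}$ that begin with $\$$ and have no factor $ab$. The three parts of $K$ differ in the endmarkers that they use, so each of them is in $\SF(K)$.

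For $\delta\in\Delta$, the language $K_{\mathrm{top}}\,a^\delta$ says that the last cell has top component $\delta$, and $\$\,b^\delta K_{\mathrm{bot}}$ says that the first cell has bottom component $\delta$. Hence for $x=\gamma_k\cdots\gamma_0$ and $y=\delta_0\cdots\delta_n$ we have
\[
\lend\dec^{-1}([x\mid y])\rend=\Big(\bigcap_{j=0}^{k}K_{\mathrm{top}}\,a^{\gamma_j}H^j\Big)\cdot\Big(\bigcap_{j=0}^{n}H^j\,\$\,b^{\delta_j}K_{\mathrm{bot}}\Big),
\]
which is in $\SF(K)$. The map $Z\mapsto\lend\dec^{-1}(Z)\rend$ preserves Boolean operations, if complements are taken relative to $\lend H^*\rend$. Therefore, if $c_0$ halts, condition (b) of Proposition~\ref{prop:cuts} gives $\lend\dec^{-1}(L)\rend\in\SF(K)$.

\subsection*{From an expression to halting}
For $k\ge1$, say that a language $X\subseteq\{a,b,\$\}^*$ \emph{ignores $b$ beyond $k$} if
\[
x\,b^k\,y\in X\quad\Leftrightarrow\quad x\,b^{k+1}\,y\in X\qquad\text{for all words }x,y.
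\]
This property is preserved by increasing $k$ and by Boolean operations. If two languages ignore $b$ beyond $k$, then their concatenation ignores $b$ beyond $2k$, because any cut leaves at least $k$ letters of a factor $b^{2k}$ on one side, and at least $k+1$ letters of a factor $b^{2k+1}$. Let $\Ll$ be the class of regular languages that ignore $b$ beyond some $k$, and let $\Rr$ be the analogous class for the letter $a$.

Apply Lemma~\ref{lem:tame} to these classes, with $\{a,b,\$\}$ in the role of $B$, with $E=\{\lend,\rend\}$, and with $\dec^{-1}(U)$ in the role of $U$. Finite languages are tame. So is $K$, because $H^*\$\,b^*(a^r)^*$ ignores $b$ beyond $1$ and $(b^r)^*a^*H^*$ ignores $a$ beyond $1$. Hence all languages in $\SF(K)$ are tame.

Suppose that $\lend\dec^{-1}(L)\rend\in\SF(K)$. Then $\dec^{-1}(L)$ is a Boolean combination of $\dec^{-1}(U)$ and of finitely many products $XY$ with $X\in\Ll$ and $Y\in\Rr$. Choose a positive multiple $k$ of $r$ such that all these $X$ ignore $b$ beyond $k$ and all these $Y$ ignore $a$ beyond $k$. Define a homomorphism $\eta$ on $B^*$ by
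\[
\eta(\langle\gamma,\delta\rangle)=\$\,b^{k+\delta}a^{k+\gamma}.
\]
We have $\dec(\eta(u))=u$, so $L$ is a Boolean combination of $U$ and of the languages $\eta^{-1}(XY)$. Moreover, $\eta^{-1}$ maps regular languages that ignore $b$ beyond $k$ to top languages, and regular languages that ignore $a$ beyond $k$ to bottom languages.

It remains to move cuts to the boundaries of cells. If a cut inside a cell comes before the first $a$, we move it to the beginning of the cell, and otherwise we move it to the end. This gives
\[
\eta^{-1}(XY)=\bigcup_{p}\eta^{-1}(Xp^{-1})\cdot\eta^{-1}(pY)\ \cup\ \bigcup_{q}\eta^{-1}(Xq)\cdot\eta^{-1}(q^{-1}Y),
\]
where $p$ ranges over the words $\$\,b^j$ and $q$ over the words $a^j$, for $0\le j<k+r$. Here $Xp^{-1}=\{w:wp\in X\}$ and $q^{-1}Y=\{w:qw\in Y\}$. The case $q=\eps$ accounts for cuts that are already at a boundary.

The quotient $Xp^{-1}$ ignores $b$ beyond $k$. So does $Xq$, because $q$ contains no $b$. In the same way, $q^{-1}Y$ and $pY$ ignore $a$ beyond $k$. Every term of the union is therefore a top language followed by a bottom language. Condition (c) of Proposition~\ref{prop:cuts} holds, and so $c_0$ halts. This proves Theorem~\ref{thm:starfree}.

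\end{document}
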